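# Polynomially protected Delaunay triangulations of Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every closed Riemannian manifold of dimension $m$ has, for every sufficiently small sampling radius $\epsilon$, a sample whose Delaunay $m$-simplices are protected by $c\,m^{-48}\epsilon$, where $c$ is an absolute constant. Its Delaunay complex triangulates the manifold and is unchanged by metric distortions of inverse polynomial size. We also show that protection cannot exceed $4\epsilon/m$ in Euclidean space, so only the exponent and the constant can be improved.

## 1 Introduction

The Delaunay complex of a finite subset of a Riemannian manifold need not be a triangulation, however dense the subset is [BDGM18]. Boissonnat, Dyer and Ghosh [BDG13] identified a sufficient extra condition, *protection*: the Delaunay ball of each $m$-simplex should stay more than $\delta$ away from the other sample points. The simplices are then thick, and the complex survives small changes of the metric. Their bounds are polynomial in $1/m$ and in $\nu=\delta/\epsilon$, where $\epsilon$ is the sampling radius. The strength of the theory therefore depends on how large $\nu$ can be as a function of $m$, and they end by asking this question.

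There are two established sources of protected samples. Perturbation works in Euclidean space [BDG14] and on every closed manifold [BDG18], but these guarantees decay at least exponentially with $m$. On flat tori the Lovász local lemma gives $\nu=2^{-O(m^2)}$ [BDG15]. Lattices do much better. Choudhary, Kachanovich and Wintraecken [CKW20] showed that a family of Coxeter triangulations has $\nu$ of order $m^{-2}$, and conjectured that this is optimal. However, curvature prevents a lattice from being laid on a manifold, and the tangent bundle may not even admit a field of lattice directions.

We prove that curvature and topology cost only a polynomial factor. On **every** closed Riemannian $m$-manifold one can achieve $\nu=c\,m^{-48}$ at all sufficiently small scales, with $c$ independent of the manifold and of $m$ (Theorem 5.4). We also prove that $\nu\le 4/m$ in Euclidean space (Theorem 5.5). The best protection available on all $m$-manifolds is thus $m^{-\Theta(1)}$. We do not determine the optimal exponent.

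Perturbation loses so much because each point takes part in a huge number of potential degeneracies. We perturb only in dimensions one and two. First we show that every tangent bundle splits locally into lines and planes, in such a way that nearby splittings differ only by cutting planes into pairs of lines. On each patch of the manifold we then use a product of one- and two-dimensional samples. Finally we open gaps between the patches and apply a small shear. This forces the points that are almost nearest to any given location to form a chain, and the chain has at most $m+1$ elements.

Several tools are borrowed. Frames are encoded by quartic forms in hexahedral meshing [CHRS18, GMS19]. Our use of the transfer follows Becker and Gottlieb [BG75] and the Segal–Becker splitting [Seg73, Bec74], and the filtration in Section 3.2 was suggested by the cellular approach to homological stability [GKR20]. A diagonal shear makes the Freudenthal triangulation of a grid Delaunay [EK12], and the chain property is a form of strict submodularity [Top78]. Our planar perturbations are those of [BDG14] in spirit.

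Section 2 collects the background. The splittings are constructed in Section 3. In Section 4 we analyse a Euclidean model of a place where several patches meet, and in Section 5 we build samples that look like this model everywhere.

## 2 Background

Throughout, $M$ is a closed smooth Riemannian $m$-manifold with distance $d$. We may assume it is connected. The letters $c$ and $C$ denote positive absolute constants whose values may change, and $O(\cdot)$ hides only such constants.

### 2.1 Samples and protection

A set $P\subset M$ is an *$\epsilon$-sample* if $d(x,P)<\epsilon$ for all $x\in M$. The open balls $B(x,d(x,P))$ are the *Delaunay balls*. The complex $\operatorname{Del}(P)$ consists of the subsets of $P$ lying on the boundary of a Delaunay ball. A simplex is *$\delta$-protected* if it has a Delaunay ball $B(x,r)$ such that all other points of $P$ are farther than $r+\delta$ from $x$. The *thickness* of a Euclidean $j$-simplex is its least altitude divided by $j$ times its diameter.

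**Definition 2.1 ($\delta$-simple).** The set $P$ is *$\delta$-simple* if, for every $x\in M$, at most $m+1$ points $p\in P$ satisfy $d(x,p)\le d(x,P)+\delta$.

The Delaunay $m$-simplices of a $\delta$-simple set are $\delta$-protected. We use the following results of [BDG13, Lemmas 3.8 and 3.9, Theorem 3.14, Corollary 4.18].

**Theorem 2.2 (Thickness and stability).** Let $Q\subset\mathbb R^m$ be finite, with every point of $\operatorname{conv}Q$ at distance less than $\epsilon$ from $Q\cup\partial\operatorname{conv}Q$. Let $Q_0\subset Q$ lie at least $4\epsilon$ from $\partial\operatorname{conv}Q$. Then the Delaunay simplices in $\operatorname{star}(\operatorname{star}Q_0)$ have circumradius less than $\epsilon$.

Suppose that those of dimension $m$ are $\nu\epsilon$-protected, with $\nu\le1$. Then $\operatorname{Del}(Q)$ is a triangulation at each point of $Q_0$, and the simplices of $\operatorname{star}Q_0$ have thickness at least $\sqrt3\nu^2/(4m)$. This star is the same for every continuous metric on a set $U\supseteq\operatorname{conv}Q$ that differs from the Euclidean metric by at most $\nu^4\epsilon/(84m)$.

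**Lemma 2.3 (Simple samples triangulate).** Fix $M$ and $0<\nu\le1$. If $\epsilon$ is small enough and $P$ is a finite $\nu\epsilon$-simple $\epsilon$-sample, then $\operatorname{Del}(P)$ triangulates $M$. Each simplex has thickness at least $c\nu^2/m$ in normal coordinates at its vertices. The complex is the same for every Riemannian metric whose lengths are within a factor $1\pm c\nu^4/m$ of the given ones.

*Proof.* Normal coordinates on $U=B(p,100\epsilon)$ change distances by $o(\epsilon)$. Theorem 2.2 therefore applies to $Q=P\cap U$ and $Q_0=P\cap B(p,50\epsilon)$, with sampling radius $2\epsilon$ and protection $\nu\epsilon/2$. For either Riemannian metric, a ball that misses $Q$ and touches $Q_0$ has radius at most $2\epsilon$. Otherwise it would contain a ball of that radius touching the same point, and hence a point of $Q$. So the star of $Q_0$ is the same for $Q$ and for $P$, and it equals the Euclidean star. This proves the last two assertions.

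Embed $M$ smoothly in a Euclidean space. Map $|\operatorname{Del}(P)|$ to $M$ by linear interpolation followed by nearest point projection. In our coordinates this map fixes the vertices and has bounded second derivatives on each simplex. By thickness, it differs from the identity by an $o(1)$-Lipschitz map on $B(p,40\epsilon)$, so it is an open embedding there. Any two points with the same image lie in one such ball. The map is thus injective, open and closed, and so is a homeomorphism. ∎

### 2.2 Topological tools

Write $\bar H_*$ for integral Borel–Moore homology. It is functorial for proper maps, and $\bar H_*(X\setminus X')=H_*(X,X')$ for a compact semialgebraic pair. We say that a space has *level $k$* if $\bar H_i=0$ for all $i<k$. The long exact sequence and the Künneth formula give three rules.

- If a closed subset and its complement have level $k$, so does the whole space. If the complement has level $k+1$, then the closed subset generates $\bar H_k$.
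- Levels add under products, and $\mathbb R^k$ has level $k$.
- A bundle over a closed connected manifold has level $k$ if its fibre does, and then one fibre generates $\bar H_k$.

We also need two theorems from homotopy theory.

*Group completion* [Seg74, MS76, RW13, MP15]. A topological permutative category functorially determines a connective spectrum $\mathbf b$. Suppose its classifying space is $\coprod_{n\ge0}B_n$, with monoid of components $\mathbb N$. Let $B_\infty$ be the telescope formed by repeatedly adding a point of $B_1$. Then the natural map $\mathbb Z\times B_\infty\to\Omega^\infty\mathbf b$ is acyclic. In particular, it is a weak equivalence if $\pi_1B_\infty$ is abelian.

*Transfer* [BG75, Theorem 5.7]. Consider a bundle over a finite complex whose fibre is a closed smooth manifold of Euler characteristic $1$, and whose structure group is a compact Lie group acting smoothly. Pullback to the total space is injective in every generalized cohomology theory.

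## 3 Cross fields

Most manifolds have no field of orthonormal frames, even up to signs and permutations. We allow two axes of a frame to dissolve into the plane they span, and show that this removes every obstruction.

### 3.1 The space of crosses

**Definition 3.1 (Cross).** A *cross* on a Euclidean space $V$ is a quartic form that is an orthogonal direct sum of forms of the following two kinds:
$$t^4\ \text{ on a line},\qquad \tfrac14\bigl(3|z|^4+\operatorname{Re}(\bar wz^4)\bigr),\quad |w|\le1,\ \text{ on a plane}.$$
Here $t$ and $z$ are isometric real and complex coordinates. The crosses form a compact semialgebraic set $X(V)$.

When $|w|=1$, the planar form equals $t_1^4+t_2^4$ for a unique pair of orthogonal lines. For $w\neq0$, the lines belonging to $w/|w|$ are the *axes* of the plane. Every cross $q$ can thus be written with all $|w|<1$, and we then call its lines and planes its *blocks*.

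The blocks are determined by $q$. Indeed, the Hessians of a planar form have a common eigenvector only if $|w|=1$. Hence a subspace invariant under all Hessians of $q$ contains every block to which it is not orthogonal. The blocks are therefore the minimal nonzero invariant subspaces. In particular, $X(\mathbb R)$ is a point and $X(\mathbb R^2)$ is a disc.

For $0<\tau<1$, the *$\tau$-splitting* of $q$ is obtained by cutting each planar block with $|w|\ge\tau$ into its axes. Its lines and planes are called *factors*.

**Lemma 3.2 (Continuity of splittings).** If $q_i\to q$, then every limit of $\tau$-splittings of the $q_i$ is obtained from the blocks of $q$ by cutting all planes with $|w|>\tau$, and possibly some with $|w|=\tau$.

*Proof.* Pass to a subsequence along which the blocks of $q_i$ and their parameters converge. The limit represents $q$ as in Definition 3.1. Cutting its planes with $|w|=1$ gives the blocks of $q$, by uniqueness. ∎

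**Lemma 3.3 (Simple connectivity).** The space $X(V)$ is connected and simply connected.

*Proof.* The crosses without planar blocks form $X_0=SO(V)/\Gamma$, where $\Gamma$ is the group of signed permutations of determinant one. The crosses with $j$ planar blocks are added by attaching a bundle of $2j$-discs along its boundary. So $(X(V),X_0)$ is $1$-connected. Quarter turns in coordinate planes generate $\Gamma$, and a full turn generates $\pi_1SO(V)$. The quarter-turn loops therefore generate $\pi_1X_0$. Each bounds a copy of the disc $X(\mathbb R^2)$. ∎

### 3.2 Adding a dimension

Adding $t^4$ embeds $X(V)$ in $X(V\oplus\mathbb R)$ as the set of crosses having $\mathbb R$ as a block. To study this inclusion, we put weights on the blocks.

Let $Y(V)$ be the set of pairs $(q,S)$, where $q\in X(V)$ and $S$ is a positive semidefinite operator of trace one that is scalar on each block. The last condition says that $S$ commutes with the Hessians of $q$, so $Y(V)$ is compact and semialgebraic. For $V\ne0$, the fibres of $Y(V)\to X(V)$ are simplices. This map is therefore a homology isomorphism, by the Vietoris–Begle theorem. Let $Y^\circ(V)$ be the subset where $S$ is invertible.

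**Lemma 3.4 (Invertible weights).** For $a\ge2$, the space $Y^\circ(\mathbb R^a)$ has level $a$.

*Proof.* The space $Y^\circ(\mathbb R^2)$ is the complement of a circle in the acyclic space $Y(\mathbb R^2)$, so it has level $2$.

In general, the part with $j$ planar blocks is a bundle over a closed connected manifold of decompositions. Its fibre is $\mathbb R^{2j}\times\mathbb R^{a-j-1}$, of level $a+j-1$. Thus $Y^\circ(\mathbb R^a)$ has level $a-1$, and $\bar H_{a-1}$ is generated by the open simplex of weights on one decomposition into lines. This simplex lies in the closed subset where $a-2$ specified lines of that decomposition are blocks. The subset is homeomorphic to $Y^\circ(\mathbb R^2)\times\mathbb R^{a-2}$, which has level $a$. So the generator vanishes. ∎

**Lemma 3.5 (Stabilisation).** If $\dim V=n$, then the pair $(X(V\oplus\mathbb R),X(V))$ is $n$-connected.

*Proof.* Put $V'=V\oplus\mathbb R$. By Lemma 3.3 and the relative Hurewicz theorem, it suffices to show that $X(V')\setminus X(V)$ has level $n+1$. This is clear for $n\le1$, and we proceed by induction.

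We may work instead with $Z=Y(V')\setminus Y(V)$, where $S$ is extended by zero. For $(q,S)\in Z$, let $A=\operatorname{im}S$, which is a sum of blocks. Let $Z'$ be the closed subset where $A\subset V$, and let $Z''$ be its complement. Filter both by $a=\dim A$.

The stratum $Z'_a$ is a bundle over the Grassmannian $\operatorname{Gr}_a(V)$, with fibre
$$Y^\circ(\mathbb R^a)\times\bigl(X(\mathbb R^{n-a+1})\setminus X(\mathbb R^{n-a})\bigr).$$
The map $A\mapsto A\cap V$ makes $Z''_a$ a bundle over $\operatorname{Gr}_{a-1}(V)$, with fibre
$$\mathbb R^{n-a+1}\times Y^\circ(\mathbb R^a)\times X(\mathbb R^{n-a+1}).$$
By Lemma 3.4 and induction, both strata have level $n+1$ when $a\ge2$, and level $n$ when $a=1$. So $Z$ has level $n$. It remains to show that $\bar H_n(Z')\to\bar H_n(Z)$ is zero and that $\bar H_n(Z'')=0$.

Write $V=V_0\oplus l_0$ orthogonally, with $l_0$ a line. The group $\bar H_n(Z')$ is generated by the fibre of $Z'_1$ over $l_0$. Its map to $\bar H_n(Z)$ is induced by the map of pairs
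$$\bigl(X(V_0\oplus\mathbb R),X(V_0)\bigr)\longrightarrow\bigl(X(V'),X(V)\bigr)$$
that adds the block $l_0$. Let $T=X(V_0)\times X(l_0\oplus\mathbb R)\subset X(V')$. The second factor is a disc, so $X(V)\cup T$ deformation retracts onto $X(V)$. Rotate the plane $l_0\oplus\mathbb R$ through a right angle. The image of $X(V_0)$ stays in $T$ throughout, and at the end the whole image lies in $X(V)$. The map on relative homology is therefore zero.

The group $\bar H_n(Z'')$ is generated by any section of the bundle $Z''_1\to\mathbb R^n$, whose base is the set of lines not contained in $V$. Let $l$ range over the lines orthogonal to $l_0$ and not contained in $V$. They form a copy of $\mathbb R^{n-1}$, so we can choose a cross $q_l$ on $(l_0\oplus l)^\perp$ continuously in $l$. For $(q,S)\in Y(l_0\oplus l)\setminus Y(l_0)$, form $(q+q_l,S\oplus0)$. This defines a map
$$\mathbb R^{n-1}\times\bigl(Y(\mathbb R^2)\setminus\{\text{point}\}\bigr)\longrightarrow Z''.$$
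It is proper: along a sequence leaving every compact set, each limit of $S$ has image in $V$. Its source has no Borel–Moore homology, since $Y(\mathbb R^2)$ is acyclic. Each line not in $V$ lies in exactly one plane $l_0\oplus l$, so the rank-one part of the source maps homeomorphically onto a section of $Z''_1$. Hence the generator vanishes. ∎

### 3.3 Existence of cross fields

A *cross field* on a Euclidean vector bundle $E$ is a continuous section of the associated bundle $X(E)$.

**Theorem 3.6 (Cross fields exist).** Every Euclidean vector bundle $E$ of rank $m$ over a finite complex $N$ of dimension at most $m$ has a cross field. In particular, $TM$ has one.

*Proof.* We first show that $E\oplus\mathbb R^k$ has a cross field for some $k$.

The pairs $(\mathbb R^n,q)$ with $q\in X(\mathbb R^n)$, together with the isometries between them, form a topological permutative category under direct sum. Its classifying space has components
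$$B_n=X(\mathbb R^n)\times_{O(n)}EO(n),$$
which classify rank $n$ bundles with a cross field. By Lemma 3.3, $\pi_1B_\infty=\mathbb Z/2$. Group completion gives $\Omega^\infty\mathbf b\simeq\mathbb Z\times B_\infty$. Forgetting $q$ defines a map from $\mathbf b$ to the connective real $K$-theory spectrum. If $h^*$ is the cohomology theory of its cofibre, we obtain a natural exact sequence
$$[N,\mathbb Z\times B_\infty]\longrightarrow KO(N)\longrightarrow h^0(N).$$

Let $E_1$ be whichever of $E$ and $E\oplus\mathbb R$ has even rank $2j$. Let $N'\to N$ be the bundle of unordered decompositions of $E_1$ into orthogonal planes. Its fibre is the quotient of $SO(2j)$ by the normaliser of a maximal torus, which has Euler characteristic $1$.

Over $N'$ the bundle $E_1$ has a cross field: take $w=0$ in every plane. So the image of $[E_1]$ in $h^0(N')$ vanishes. By the transfer theorem, its image in $h^0(N)$ vanishes too. By exactness and compactness, $E_1$ is stably isomorphic to a bundle with a cross field. Adding trivial line blocks gives a cross field on some $E\oplus\mathbb R^k$.

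By Lemma 3.5, the pair $(X(\mathbb R^{m+k}),X(\mathbb R^m))$ is $m$-connected. Since $\dim N\le m$, the section can be deformed, cell by cell, into the subbundle $X(E)$. ∎

## 4 A Euclidean model

In this section a *wall* is a hyperplane with a chosen unit normal $n$ and signed distance function $s$.

### 4.1 Standard sets in lines and planes

Each point $u$ of the following sets carries a number $h(u)$ and a vector $v(u)$, which will define the shear.

A *ruler* on a line with unit direction $e$ is a doubly infinite increasing sequence with gaps in $[1.99,2.01]$, along which $(h,v)$ runs cyclically through
$$(-1,e),\ (1,e),\ (2,0),\ (1,-e),\ (-1,-e),\ (-2,0).$$
The midpoints of consecutive points are its *breaks*. A ruler is *adapted* to an orthogonal wall if it contains the two points with $s=\pm1$, and has $(h,v)=(s,n)$ at these points. A break is *free* if it is not on one of the walls to which the ruler is required to be adapted.

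Fix $\rho=10^{-3}$ and $\lambda=10^4$. Let $k_0$ be an absolute bound on the size of a $0.1$-separated set in a disc of radius $10$. Let $\iota>0$ be a small absolute constant, to be fixed in Lemma 4.2.

**Definition 4.1 (Standard set).** In a line with at most one wall, a *standard set* is a ruler adapted to that wall. In a plane with at most two walls, orthogonal if there are two, it consists of the following points.

1. *Ladders.* Each wall carries a ruler adapted to the other wall. A point $u$ of this ruler gives two points $u\pm n$, with data $(h(u)\pm1,\ v(u)+n)$. These points lie on two lines, called *rails*. Two ladders share the four points around their crossing, and give them the same data.
2. *Clusters.* Let $\Omega$ be the set at distance at least $1.6$ from the walls. Take $0.1$-separated centres in $\Omega$ such that each point of $\Omega$ is within $0.1$ of one. Give them colours in $\{1,\dots,k_0\}$, distinct for centres less than $10$ apart. Fix unit vectors $e_{-1},e_0,e_1$ at $120^\circ$ to each other, and let $e_*$ satisfy $e_*\cdot e_i=i$. A centre $o$ of colour $k$ gives three points, one within $\iota$ of each $o+\rho e_i$, with data $(i-10k,\ \lambda^ke_i+e_*)$.

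The data $h$ and $v$ are bounded by absolute constants.

Let $S$ be a standard set, $z$ a point of its line or plane, and $\gamma>0$. Define
$$N=\{u\in S:\ |u-z|^2\le d(z,S)^2+\gamma\},\qquad g(u)=v(u)\cdot(u-z).$$
A wall is *live* at $z$ if $|s(z)|\le\gamma$. Let $\bar N$ be obtained from $N$ by reflecting its points to the positive side of each live wall of $S$.

**Lemma 4.2 (Near points).** There are absolute constants $\iota,\gamma_0,c_0\in(0,1)$ such that the following hold for $\gamma\le\gamma_0$.

1. We have $d(z,S)<1.43$. For each wall, a point of $S$ has $|s|=1$ or $|s|\ge1.5$. In the first case $v\cdot n=1$, and the mirror image of the point is in $S$.
2. A point of $S$ separated from $z$ by a wall has squared distance at least $d(z,S)^2+4|s(z)|$ from $z$. If a wall is live, then $|s|=1$ on $N$.
3. At most two points of $\bar N$ are not cluster points. If there are two, they are consecutive on a ruler or rail, and their bisector passes through a free break.
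4. The set $\bar N$ can be ordered so that both $h$ and $g$ increase by at least $c_0$ at each step.

*Proof.* Assertion 1 follows from the definition, and implies the second part of 2. For the first part, suppose $s(z)>0>s(u)$. The projection of $z$ onto the wall has a nearest point $u'\in S$ with $s(u')=1$. Then
$$|u-z|^2-|u'-z|^2\ge2s(z)(1-s(u))\ge4s(z).$$

It follows that $\bar N$ lies on one side of each wall. Suppose two of its ladder points share no rail. Then no wall is live, and in suitable coordinates the points are $(t_1,1)$ and $(1,t_2)$ with $t_1,t_2\ge2.99$. Comparison with $(1,1)\in S$ shows that both coordinates of $z$ exceed $1.9$. But then $z$ is within $0.11$ of a cluster point and at least $0.9$ from both ladder points, a contradiction. On a single rail or ruler, assertion 3 is clear.

For 4, it suffices to show that $h$ and $g$ order each pair $u,u'\in\bar N$ in the same way, with differences at least $c_0$.

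If $u'$ follows $u$ on a ruler or rail with direction $e$, then
$$g(u')-g(u)=\tfrac12|u'-u|\,(v(u)+v(u'))\cdot e+O(\gamma).$$
At each of the six steps of the cycle, $(v(u)+v(u'))\cdot e=h(u')-h(u)\in\{\pm1,\pm2\}$.

If $u$ and $u'$ belong to one cluster, with indices $i$ and $i'$, then
$$g(u')-g(u)=\frac{\lambda^k}{2\rho}\bigl(|u'-z|^2-|u-z|^2\bigr)+\rho(i'-i)+O(\iota)=\rho(i'-i)+O(\gamma+\iota).$$

Finally, suppose $u$ belongs to a cluster with centre $o$ and colour $k$, and $u'$ lies outside that cluster. Then $|z-o|\ge0.04$. As $u$ is almost the nearest point of its cluster, its index $i$ satisfies $e_i\cdot(z-o)\ge|z-o|/2-O(\gamma+\iota)$. Therefore
$$-1.5\lambda^k-2\le g(u)\le-0.01\lambda^k+2.$$
These ranges are well separated, decrease with $k$, and lie below $-90$. The ranges of $h$ also decrease with $k$ and lie below $-8$. On ladders we have $|g|,|h|\le3$. This settles the remaining cases. ∎

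### 4.2 Gaps and shear

Fix $\gamma\le\gamma_0$. Let $K$ be a large absolute constant, and set
$$W=K^2m^3/\gamma,\qquad \eta=Km/W^2.$$
Thus
$$\eta W^2=Km,\qquad \eta m^2W=\gamma/K.\tag{1}$$
In the rest of this section, the constants $C$ do not depend on $K$.

**Definition 4.3 (Model).** A *model* in $\mathbb R^m$ consists of the following data.

1. Walls $j$ with mutually orthogonal normals $n_j$, numbers $\theta_j\in[0,1]$, and a number $H_0$ with $|H_0|\le mW$. We put $D=\{j:\theta_j=1\}$.
2. A finite set of *labels*, and a map $\ell$ from $\{\pm1\}^D$ to the labels.
3. For each label $a$, a set of walls that it *owns*, including all those with $\theta_j>0$.
4. For each label $a$, an orthogonal splitting of $\mathbb R^m$ into lines and planes, such that the normal of each owned wall lies in a factor. Each factor $E$ carries a standard set $S_{a,E}$, whose walls are the owned walls with normal in $E$.

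The model is *generic* if, for every $z\in\mathbb R^m$,
$$\#\{\text{walls live at }z\}+\sum_{a,E}\bigl(\#\bar N_{a,E}-1\bigr)\le m.\tag{2}$$
Here $\bar N_{a,E}$ is defined by $S_{a,E}$ and the component of $z$ in $E$.

For $u\in P_a=\prod_ES_{a,E}$ and an owned wall $j$, let $y_j(u)$ be the sign of $s_j(u)$. Write $y_D(u)$ for the vector of signs indexed by $D$. We call $u$ a *site* if $\ell(y_D(u))=a$. Define
$$\tilde u=u+W\sum_j\theta_jy_jn_j,\qquad H(u)=H_0+W\sum_j\theta_jy_j+\sum_Eh(u_E),\qquad V(u)=\sum_Ev(u_E).$$
The sample point associated with a site is
$$p(u)=\tilde u-\eta H(u)V(u).\tag{3}$$
Passing from $u$ to $\tilde u$ opens the gaps, and the last term is the shear. Observe that $|H|\le CmW$ and $|V|^2\le Cm$.

### 4.3 Counting near points

Fix $x\in\mathbb R^m$, and put $G(u)=V(u)\cdot(\tilde u-x)$. Then
$$F(u):=|p(u)-x|^2=|\tilde u-x|^2-2\eta HG+\eta^2H^2|V|^2.\tag{4}$$
A site is *low* if $F(u)\le\min F+\eta/K$, the minimum being taken over all sites.

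Let $t_j=s_j(x)$. Closing the gaps moves $x$ along the normals to the point $z$ with
$$s_j(z)=\operatorname{sign}(t_j)\max(|t_j|-W\theta_j,\,0).$$
Live walls and near points will refer to $z$. Let $I_a$ be the set of live walls owned by $a$. Let $N_a\subset P_a$ consist of the points of $\prod_E\bar N_{a,E}$ and their reflections in these walls. By Lemma 4.2,
$$N_a\cong\{\pm1\}^{I_a}\times\prod_E\bar N_{a,E}\tag{5}$$
is a product of totally ordered sets.

**Lemma 4.4 (Localisation).** We have $\min F\le9mW^2$, and every low site with label $a$ belongs to $N_a$.

*Proof.* For $\theta_j>0$, put $k_j(u)=W\theta_j-y_j(u)(t_j-s_j(z))$, which lies in $[0,2W]$. Then $\tilde u-x=u-z+\sum_jy_jk_jn_j$. If $s_j(z)\ne0$, then $k_j=0$ on the side of $z$, and $k_j=2W\theta_j$ on the other side. Consequently
$$|\tilde u-x|^2=|u-z|^2+\sum_jk_j\bigl(k_j+2|s_j(u)|+2|s_j(z)|\bigr).\tag{6}$$

Given a site $u$, define $y'_j=\operatorname{sign}s_j(z)$ if $s_j(z)\ne0$, and $y'_j=y_j(u)$ otherwise. Let $a'=\ell(y'_D)$. By Lemma 4.2, some point $u'\in P_{a'}$ nearest to $z$ has the signs $y'$. It is a site, with $|u'-z|^2\le Cm$. It follows that $|p(u')-x|\le3\sqrt m\,W$, which proves the first assertion, and that $|G(u')|\le CmW$.

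Call $j$ *bad* if $s_j(z)\ne0$ or $|s_j(u)|\ne1$. Set
$$b=\sum_{j\text{ bad}}k_j(u),\qquad \xi=|u-z|^2-|u'-z|^2\ge-Cm.$$
If $s_j(z)\ne0$, then $k_j(u')=0$. If $s_j(z)=0$, then $k_j(u')=k_j(u)$ and $|s_j(u')|=1$. So (6) and Lemma 4.2(1) give
$$|\tilde u-x|^2-|\tilde u'-x|^2\ge\xi+b.$$
A wall that is not bad contributes the same term $y_jk_j$ to $G(u)$ and to $G(u')$. Hence
$$|H(u)-H(u')|\le Cm+b,\qquad |G(u)-G(u')|\le C(m+|\xi|+b).$$
The last term of (4) is at most $C\gamma^2/K^2$. If $u$ is low, (1) now yields
$$\frac\eta K\ge F(u)-F(u')\ge\xi+b-\frac{C\gamma}{Km}(m+|\xi|+b).$$

If $y_D(u)\ne y'_D$, then $b\ge2W$, and this is impossible for large $K$. So $u$ and $u'$ have the same label, $\xi\ge0$, and $\xi\le C\gamma/K\le\gamma$. Since $\xi$ is the sum of the nonnegative excesses in the individual factors, $u\in N_a$. ∎

**Proposition 4.5 (Low sites form a short chain).** A generic model has at most $m+1$ low sites for each $x$.

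*Proof.* On $N_a$ we have $k_j=0$ for every wall that is not live. Each of the functions $|\tilde u-x|^2$, $H$, $G$ and $|V|^2$ is therefore a sum of functions of the single coordinates in (5). With $\omega_j=1+W\theta_j$, the sign $y_j$ contributes, respectively,
$$(\omega_jy_j-t_j)^2,\qquad\omega_jy_j,\qquad\omega_jy_j-t_j,\qquad1.$$
Every other coordinate contributes terms bounded by $C$, and its terms in $H$ and $G$ increase by at least $c_0$ at each step. We give such coordinates the weight $\omega=1$. In addition, $H$ has a constant term $H_*$ that does not depend on the label.

Let $I$ be the set of live walls with $\theta_j>0$. These are owned by every label. Put $Y=\sum_{j\in I}\omega_jy_j$ and $G_*=-\sum_{j\in I}t_j$. On every $N_a$,
$$H=H_*+Y+O(m),\qquad G=G_*+Y+O(m),\tag{7}$$
and $H_*,G_*,Y$ are $O(mW)$.

Let $u,u'$ be low sites. No other pair of sites can have a total value of $F$ smaller than $F(u)+F(u')-2\eta/K$. We use this three times.

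*Step 1: the vectors $y_D(u)$ and $y_D(u')$ are comparable coordinatewise.* By (1), (4) and (7), on every $N_a$ we have
$$F=\Phi(y)-2\eta Y^2+O(m),$$
where $\Phi$ is an affine function on $\{\pm1\}^I$ that does not depend on the label. Every vector in $\{\pm1\}^I$ is realised by a site in some $N_a$.

Suppose the vectors are incomparable. Replace $u,u'$ by sites realising the coordinatewise minimum and maximum of their signs on $I$. The sum of the values of $\Phi$ is unchanged. The sum of the values of $Y^2$ increases by at least $2(2W)^2$. So the sum of the values of $F$ decreases by at least $16\eta W^2-Cm=(16K-C)m$, a contradiction.

*Step 2: if $u$ and $u'$ have the same label $a$, they are comparable in (5).* Take upward steps in two different coordinates, with weights $\omega$ and $\omega'$. The mixed second difference of $HG$ is at least $2c_0^2\omega\omega'$. That of $H^2|V|^2$ is $O(mW\omega\omega')$, and that of $|\tilde u-x|^2$ is zero. Since $\eta mW\le1/K$, every mixed second difference of $F$ on $N_a$ is at most $-c_0^2\eta$.

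If $u$ and $u'$ are incomparable, summing such differences gives
$$F(u\wedge u')+F(u\vee u')\le F(u)+F(u')-c_0^2\eta,$$
where $\wedge$ and $\vee$ denote coordinatewise minimum and maximum. By Step 1, the two new points have the same vectors $y_D$ as the old ones, so they are sites. This is a contradiction for large $K$.

*Step 3: if $y_D(u)<y_D(u')$, then $y_j(u)\le y_j(u')$ for every live wall owned by both labels.* Otherwise, exchange the signs of $u$ and $u'$ at all offending walls. None of these is in $D$, so we obtain sites with the same labels. Let $\Delta\ge2$ be the sum of $2\omega_j$ over the offending walls.

The exchange lowers $H$ and $G$ by $\Delta$ at $u$, and raises them by $\Delta$ at $u'$. It preserves each $V$ and the sum of the two values of $|\tilde u-x|^2$. The total change in $F$ is
$$-2\eta\Delta\bigl[(H+G)(u')-(H+G)(u)+2\Delta\bigr]+O(\eta^2m^2W\Delta).$$
Some sign in $D$ increases from $u$ to $u'$, so $Y(u')-Y(u)+\Delta\ge2W$. By (7), the bracket is at least $4W-Cm$. The total change is thus at most $-\eta W$, a contradiction.

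Now list the low sites in increasing order of $y_D$, using Step 2 to order those with equal $y_D$. By Steps 2 and 3, each live sign is nondecreasing along the sites whose labels own its wall. By Step 2, the coordinate in $\bar N_{a,E}$ is nondecreasing along the sites with label $a$.

Two consecutive sites differ in a coordinate that both possess: either they have the same label, or they differ in a live sign in $D$. A live sign can account for at most one such step, and $\bar N_{a,E}$ for at most $\#\bar N_{a,E}-1$. By (2), there are at most $m$ steps. ∎

## 5 Protected samples

Fix a cross field on $TM$, using Theorem 3.6. Call its $\frac13$-splittings *fine* and its $\frac23$-splittings *coarse*. Multiply all lengths in $M$ by $r$. We will sample the enlarged manifold at a scale depending only on $m$. The notation $o(1)$ refers to $r\to\infty$ with $M$ fixed, and is uniform on $M$.

Let $L=L(r)$ tend to infinity slowly enough that the following hold on every ball of radius $L^2$.

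- Normal charts preserve distances up to $o(1)$, and changes of chart are within $o(1)$ of rigid motions in $C^2$.
- All fine and coarse splittings lie within an angle $o(L^{-2})$ of splittings of a single cross, of the kinds described in Lemma 3.2.

The second condition can be met by that lemma, compactness of $X(\mathbb R^m)$, and uniform continuity of the field. It implies that nearby factors are orthogonal or nested, up to negligible error. Each plane of a fine splitting is a plane of every nearby coarse splitting. Each line of a coarse splitting is a line of every nearby fine splitting.

We use these identifications to compare objects made in nearby charts. During the construction, equalities and inequalities between such objects are understood up to $o(1)$, and positions that agree up to $o(1)$ are counted once. The errors disappear in the limit taken in Lemma 5.3. The constants $R$ and $\kappa$ below may depend on $M$, but they affect only how large $r$ must be.

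### 5.1 Patches and walls

We need a cover in which each set has only polynomially many earlier neighbours. We obtain one from shifted grids, as in [Ost65], placed at different scales. Two sets are *neighbours* if their distance is less than $100mL$.

**Lemma 5.1 (Patches).** There is a constant $R\ge1000m$, an ordered cover of $M$ by *patches*, and a cover by *regions*, all of diameter at most $RL/10$, such that:

1. each patch has at most $6m^2$ earlier neighbours among the patches;
2. the union of a patch and all its neighbouring patches meets at most $2m+1$ regions.

*Proof.* Let $n=2m$. Rescale a fixed smooth embedding to obtain $f:M\to\mathbb R^n$ with Lipschitz constant $1/(100mL)$. The Lipschitz constant of $f^{-1}$ is at most $L$ times a constant depending on $M$.

Take Lebesgue's periodic tiling of $\mathbb R^n$ by axis-parallel unit cubes with rational vertices, in which at most $n+1$ cubes share a point. Choose an integer $T$ such that, after dilation by $T$, the vertices lie in $(n+1)\mathbb Z^n$ and every set of $\ell_\infty$-diameter at most $5$ meets at most $n+1$ cubes. Let $\mathcal T_i$ be the original tiling dilated by $T^{i+1}$ and translated by $(i,\dots,i)$.

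For $0\le i\le n$, shrink the cubes of $\mathcal T_i$ by $\frac12$ on every side. Their nonempty preimages are the patches, ordered by decreasing $i$. The regions are the nonempty preimages of the cubes of $\mathcal T_{n+1}$.

Each coordinate of a point is at distance less than $\frac12$ from at most one residue class modulo $n+1$. Some class is therefore avoided by all $n$ coordinates, so the patches cover $M$. Patches with the same $i$ are not neighbours. By the choice of $T$, a patch has at most $n+1$ neighbours for each larger $i$, and $n(n+1)\le6m^2$. Finally, the image of a patch and its neighbours has $\ell_\infty$-diameter at most $5T^{n+1}$, which gives 2. ∎

Next choose a maximal $L$-separated set of *box centres*. At each one, use the normal chart and the fine splitting. A *box* is a product over the factors of closed intervals and smooth closed Jordan domains. Each must contain the ball of radius $L$ about the origin and lie in the ball of radius $4L$. The boxes cover $M$.

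An endpoint or boundary curve defines a *wall*, consisting of the points whose component in that factor lies on it. We use the outward normal. The *face* of a wall is its intersection with the box. If its normals lie in a planar factor of a nearby splitting, its projection to that plane is its *trace*.

**Lemma 5.2 (Orthogonal walls).** The boxes can be chosen so that, for a constant $\kappa>0$, all walls have curvature at most $1/(\kappa L)$, and the following hold in any family of walls whose box centres are pairwise within $2RL$.

1. Parallel flat walls are at least $\kappa L$ apart.
2. Traces in a common plane cross in pairs, at right angles, at points at least $\kappa L$ apart.
3. Walls passing within $o(L)$ of a common point have normals there that are orthogonal up to $o(1)$.

*Proof.* Begin with endpoints and circles at distances in $[2L,3L]$ from the origin. Choose them one at a time, endpoints first. Compare each new wall with the earlier ones whose centres are within $10RL$ of its own. Their number is bounded independently of $r$.

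Avoid the values for which the new wall coincides with or is tangent to one of these. Also avoid those for which it passes through a crossing of two earlier traces that were compared with each other. There are boundedly many such values, so we can stay a fixed multiple of $L$ away from all of them.

Among mutually compared traces, the crossing angles are now bounded below. The distances between crossings, and between disjoint traces, are at least a fixed multiple of $L$. Consider a crossing that involves a circle, with the two box centres within $2RL$. Twist the later trace about the crossing point until the crossing is orthogonal. Do this inside a disc whose radius is a much smaller fixed multiple of $L$. The twist creates no new intersections, and the disc avoids the other traces of any family containing this wall, as well as the discs in which they are twisted. The assertions follow. ∎

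Choose a base point $x_a$ in each patch $a$. A wall is *near* $a$ if its box centre is within $RL$ of $x_a$. The patch *owns* the wall if that centre is within $10mL$ of the patch. Every wall owned by $a$ or by a neighbour is near $a$, and Lemma 5.2 applies to the walls near $a$.

Order the boxes, and assign to each a patch containing its centre. Let $\ell(x)$ be the patch assigned to the first box containing $x$. This patch is within $4mL$ of $x$. Consequently, the values of $\ell$ within $o(L)$ of a point are mutual neighbours, and they own every wall whose face is within $o(L)$ of that point.

### 5.2 Choosing the factors

For each patch $a$, use the normal chart and the coarse splitting at $x_a$. In each factor $E$ we construct a set $S_{a,E}$ out to radius $RL$. It is locally a standard set for the owned walls.

The traces are straight up to $o(1)$ on bounded scales, so rulers can be laid along them by arc length. The walls crossing a line or trace are at least $\kappa L$ apart. Between them we can adjust the number of ruler points modulo $6$ while keeping all gaps equal to $2+o(1)$. Thus adapted rulers exist, also on closed traces. Each point other than those at distance $1$ from an owned crossing wall may then be moved by up to $10^{-3}$. Every free break depends on a movable point.

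We make three passes through the patches, each in the order of Lemma 5.1.

**First pass: line factors.** Choose a base point in each region. On each line of its fine splitting, place *marks* with spacing $\tau_1=c/m^2$. Each patch takes the marks on its line factors from a region containing $x_a$.

Move the movable ruler points to marks, one at a time. Keep every free break at least $\tau_1$ from the near walls orthogonal to the line, and from the breaks of the parallel rulers of earlier neighbours. At each move this excludes $O(m^2)$ marks, so a choice exists if $c$ is small.

By Lemma 5.1(2), a patch and *all* its neighbours use the marks of at most $2m+1$ regions. Their rulers in a given direction therefore have only $O(m^3)$ distinct breaks in an interval of length $200$.

**Second pass: ladders.** Mark the trace of each wall once, with spacing $\tau_2(1+o(1))$, where $\tau_2=c/m^3$. In each planar factor of $a$, lay a ruler on each owned trace and move its movable points to these marks. Keep every free break at least $\tau_2$ from

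- the near walls crossing the trace,
- the breaks of earlier neighbours on the same trace, and
- the breaks of the parallel line-factor rulers of all neighbours.

The last case arises only for flat walls. At each move $O(m^3)$ marks are excluded, so again a choice exists. Form the ladders.

In a planar factor of $a$, consider the traces of near walls, and the lines perpendicular to the rulers of $a$ and its neighbours through their breaks. We call these *grid lines*, replacing a curved trace locally by its tangent. The parts of traces and rulers relevant to a disc of radius $100$ give $O(m^3)$ grid lines, since at most two traces meet the disc.

**Third pass: clusters.** Choose the cluster centres and their colours greedily. Then place the cluster points one at a time, each in its disc of radius $\iota$.

When placing $p$, let $\mathcal L$ consist of the grid lines for the surrounding disc of radius $100$, together with certain bisectors. These are the bisectors of pairs of points already placed in that disc and belonging to a single planar set, of $a$ or of an earlier neighbour. Thus $\#\mathcal L=O(m^3)$. For each placed point $p'\in S_{a,E}$ within distance $10$, we require the following.

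- **(A)** The bisector of $p$ and $p'$ makes an angle at least $\alpha$ with every line of $\mathcal L$.
- **(B)** If two lines of $\mathcal L$ cross at an angle at least $\alpha/2$, at a point $o$ within distance $50$, then $\bigl||p-o|^2-|p'-o|^2\bigr|\ge\beta$.

There are $O(1)$ points $p'$. Condition (A) excludes wedges of total area $O(m^3\alpha)$, and (B) excludes annuli of total area $O(m^6\beta)$. Both can therefore be met with $\alpha=cm^{-3}$ and $\beta=cm^{-6}$.

Finally, put $\gamma=c\alpha\beta$ with $c$ small, and define $W$ and $\eta$ as in Section 4.2. Then $\gamma$ is a constant times $m^{-9}$, and
$$W\le Cm^{12}.\tag{8}$$

### 5.3 Protection on manifolds

For each wall $j$, let
$$\chi_j(x)=\max\Bigl(0,\ 1-d(x,\text{face of }j)/\sqrt L\Bigr).$$
Where $\chi_j>0$, let $\phi_j=\pm\chi_j$ according to the side of the wall, and let $n_j(x)$ be the normal at the nearest point of the wall. By Lemma 5.2, at most $m$ of the $\chi_j$ are nonzero at any point.

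For each patch $a$, keep the points $u\in\prod_ES_{a,E}$ with $\ell(u)=a$. In the chart at $x_a$, move each of them to
$$p(u)=u+W\sum_j\phi_j(u)n_j(u)-\eta\Bigl(W\sum_j\phi_j(u)+\sum_Eh(u_E)\Bigr)\sum_Ev(u_E).\tag{9}$$
Let $P_r\subset M$ be the resulting finite set.

**Lemma 5.3 (Limits are generic models).** Let $r\to\infty$ along a sequence, and let $x_r\in M$. Along a subsequence, in normal charts at $x_r$, the retained points $u$ converge on bounded sets to the sites of a generic model. The points (9) converge to a common translate of the points (3).

*Proof.* The number of patches and walls within $RL$ of $x_r$ is bounded. Pass to a subsequence along which the following converge: the cross at $x_r$, the splittings, the distances to walls and faces (in $[0,\infty]$), the walls at bounded distance, the numbers $\chi_j(x_r)$, and the relevant normals and sides. The sets $S_{a,E}$ are uniformly discrete and have bounded data, so we may assume that they converge on bounded sets too.

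The labels are the values of $\ell$ at bounded distance from $x_r$. The walls of the model are those at bounded distance that are owned by some label. By Lemma 5.2 they converge to orthogonal hyperplanes, and the limits of the $S_{a,E}$ are standard sets. Put $\theta_j=\lim\chi_j(x_r)$. Every label owns the walls with $\theta_j>0$.

If the boundary of a box stays at bounded distance, then so does the face of each of its walls at bounded distance. These walls have $\theta_j=1$. Membership in any other box is eventually constant on bounded sets. So $\ell$ becomes a function of $y_D$.

Each $\chi_j$ converges to a constant on bounded sets. The walls receding to infinity therefore contribute to (9) only a common translation and a constant $H_0$ with $|H_0|\le mW$. We have obtained a model.

It remains to verify (2). Every factor and every wall normal lies in a block of the limiting cross. It suffices to show that each block contributes at most its dimension. Recall that the labels are mutual neighbours.

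In a line block, each unit of the contribution gives a wall or a free break within $\gamma$ of $z$. By the first pass, any two of these are at least $\tau_1$ apart. The contribution is thus at most one.

In a planar block, we associate a line with each unit of the contribution. A live wall gives its trace. For each $\bar N_{a,E}$, list its points in order of placement, and take the bisectors in the block between the first point and each of the others. All these lines pass within $C\gamma$ of $z$. By Lemma 4.2(3), each bisector either is a grid line through a free break, or has a cluster point as its later point.

The grid lines in this list have only two possible directions, which are orthogonal. Indeed, if some label cuts the block, then all walls in it are parallel to its axes. Otherwise the grid lines come from at most two orthogonal walls. By the first two passes, parallel grid lines in the list are at least $\tau_2$ apart. So the list contains at most one in each direction.

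Suppose the list contains three lines. Order them with grid lines first, and the others by the time at which their later point was placed. The first two cross at an angle at least $\alpha$, by orthogonality or by (A). Their crossing $o$ is therefore within $C\gamma/\alpha$ of $z$. The third bisects a cluster point $p$ and an earlier point $p'$, and the first two belonged to $\mathcal L$ when $p$ was placed. But
$$\bigl||p-o|^2-|p'-o|^2\bigr|\le\gamma+C\gamma/\alpha<\beta,$$
contrary to (B). The contribution is thus at most two. ∎

**Theorem 5.4 (Polynomial protection).** There is an absolute constant $c>0$ with the following property. For every closed Riemannian $m$-manifold $M$ and every sufficiently small $\epsilon>0$, there is a finite $\epsilon$-sample $P\subset M$ that is $\delta$-simple, with
$$\delta=c\,m^{-48}\epsilon.$$
Its Delaunay complex triangulates $M$, and all its $m$-simplices are $\delta$-protected. The complex is the same for every Riemannian metric whose lengths are within a factor $1\pm c\,m^{-193}$ of the given ones.

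*Proof.* Set $\epsilon_1=4\sqrt m\,W$ and $\delta_1=\sqrt m/(7W^3)$. We claim that $P_r$ is a $\delta_1$-simple $\epsilon_1$-sample for all large $r$.

Otherwise, choose points $x_r$ at which one of the two properties fails, and apply Lemma 5.3. The displacements in (9) are bounded independently of $r$, so only points $u$ at bounded distance matter. Distinct points $u$ have distinct limits: those with the same label are uniformly separated, and those with different labels are separated by a wall owned by both.

Let $x$ be the limit of $x_r$, with the common translation removed. By Lemma 4.4, its distance $d_0$ to the nearest point (3) is at most $3\sqrt m\,W<\epsilon_1$. So simplicity must be the property that fails, and there are $m+2$ sites with $|p(u)-x|\le d_0+\delta_1$. Since
$$(d_0+\delta_1)^2-d_0^2\le7\sqrt m\,W\delta_1=m/W^2=\eta/K,$$
these sites are all low. This contradicts Proposition 4.5.

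Now take $r=\epsilon_1/\epsilon$ and return to the original metric. By (8),
$$\delta_1/\epsilon_1=1/(28W^4)\ge c\,m^{-48}.$$
The remaining assertions follow from Lemma 2.3. ∎

### 5.4 An upper bound

Some polynomial loss is necessary, already for flat tori.

**Theorem 5.5 (Limit on protection).** Let $P$ be a locally finite $\epsilon$-sample of $\mathbb R^m$ whose Delaunay $m$-simplices are $\delta$-protected. Then $\delta\le4\epsilon/m$.

*Proof.* By protection, $\operatorname{Del}(P)$ is a triangulation. Let $\sigma$ be an $m$-simplex with diameter $\Delta\le2\epsilon$, vertices $p_i$, altitudes $D_i$ and barycentre $\bar p$. Its barycentric coordinates $\lambda_i$ satisfy $|\nabla\lambda_i|=1/D_i$ and $\sum_i(p_i-\bar p)\cdot\nabla\lambda_i=m$. Since $\sum_i|p_i-\bar p|^2\le m\Delta^2/2$, the Cauchy–Schwarz inequality gives
$$\sum_iD_i^{-2}\ge2m/\Delta^2.$$

Let $\tau_i$ be the facet opposite $p_i$. On leaving $\sigma$ through $\tau_i$, the circumcentre jumps by a distance $l(\tau_i)$ in the outward normal direction. If $B(o,r)$ is the circumball on the other side, then
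$$2l(\tau_i)D_i=|p_i-o|^2-r^2\ge\delta\,(|p_i-o|+r)\ge\delta\Delta.$$
As $\operatorname{vol}\tau_i=m\operatorname{vol}\sigma/D_i$, we obtain
$$\sum_il(\tau_i)\operatorname{vol}\tau_i\ge\frac{\delta m^2}{2\epsilon}\operatorname{vol}\sigma.\tag{10}$$

Consider the vector field that equals the circumcentre on each $m$-simplex. Its distributional divergence has density $l(\tau)$ on each facet $\tau$. It differs from the identity field by at most $\epsilon$. Its flux out of a large ball $B$ is therefore $(m+o(1))\operatorname{vol}B$. Sum (10) over the simplices inside $B$, counting each facet at most twice, and let the radius tend to infinity. This gives $\delta m^2/(2\epsilon)\le2m$. ∎

## 6 Conclusions

Protection of inverse polynomial size is available on every closed Riemannian manifold. The stability estimates of [BDG13] can therefore be applied on any such manifold with constants polynomial in the dimension. The result extends to a smooth positive sizing function $f$. Apply Theorem 5.4 to the metric with lengths divided by $f$, which is proportional to the given metric up to a factor $1+o(1)$ at the sampling scale.

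The construction designs a sample rather than perturbing a given one, and the proof gives no explicit bound on how small $\epsilon$ must be. We have not tried to optimise the exponent $48$. In Euclidean space, the best relative protection lies between the order $m^{-2}$ of [CKW20] and the bound $4/m$ of Theorem 5.5. It remains to close this gap, and to decide whether curved manifolds require a larger exponent than flat ones.
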